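# Pressure spectra and structure functions of all orders in homogeneous turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hill–Wilczak relation, which gives the second order pressure structure function in terms of fourth order velocity differences at two points, is extended to every order. The pressure polyspectrum and structure function of order $n$ are expressed exactly through moments of order $2n$ of the velocity differences among $n$ points. Neither isotropy nor a closure is used. The real space formula converges uniformly in the Reynolds number under a scaling bound on the velocity, and gives the inertial range amplitude at each order. Isotropic fields with exact Kolmogorov scaling are constructed to show that neither the order $2n$ nor the number of points $n$ can be reduced. In isotropic turbulence, velocities on a line fix the pressure statistics through second order, and velocities in a plane through third order. Kinematics allows no more in either case.

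---

Pressure fluctuations in an incompressible fluid of unit density are described by the spectrum $P(k)$ and by the moments of $\delta p=p(x+r)-p(x)$. Dimensional analysis in the inertial range suggests

$$
P(k)=B_p\bar\epsilon^{4/3}k^{-7/3},\qquad \langle|\delta p|^n\rangle\propto(\bar\epsilon r)^{2n/3}, \tag{1}
$$

where $\bar\epsilon$ is the mean dissipation rate. For $n=2$ there is also an exact result, due to Hill and Wilczak [1]:

$$
\langle(\delta p)^2\rangle=-\frac{L(r)}3+\frac43r^2\!\int_r^\infty\!\frac{L+T-6M}{y^3}\,dy+\frac43\int_0^r\frac{T-3M}{y}\,dy. \tag{2}
$$

Here $L$, $T$ and $M$ are the longitudinal, transverse and mixed fourth order velocity structure functions of an isotropic flow.

Equations (1) and (2) have been examined in simulations and experiments [2–6]. Gotoh and Fukayama [2] found a short $k^{-7/3}$ range, argued that $B_p$ is not universal, and confirmed Eq. (2) from dissipative to inertial separations. Other exact relations concern mixed pressure–velocity statistics [7,8]. Constantin [9] wrote the pressure itself as an integral of squared velocity differences. Such representations show that the pressure is twice as regular as the velocity [9,10]. Raised to the $n$th power, they give a formula on $n+1$ points, which for $n=2$ is one point more than Eq. (2) needs. We know of no counterpart of Eq. (2) for $n>2$, and of no result on how many points are necessary.

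We settle both questions here. Let $u$ be a measurable, divergence-free random field on $\mathbb R^3$ whose differences are statistically homogeneous. Write $\|\cdot\|_q=\langle|\cdot|^q\rangle^{1/q}$. Fix an integer $n\ge2$, and assume that for some $0<h<1/2$

$$
\|u(x)-u(y)\|_{2n}\le A|x-y|^h\qquad\text{for all }x,y. \tag{3}
$$

Every homogeneous flow with finite $\|u\|_{2n}$ and $\|\nabla u\|_{2n}$ satisfies (3) for some $A$. Kolmogorov scaling corresponds to $h=1/3$, and intermittent scaling to $h=\zeta_{2n}/2n$. The pressure is the solution of $-\Delta p=\partial_i\partial_j(u_iu_j)$ that contains no uniform gradient. No other property of the Navier–Stokes equations is used, so the results hold at any Reynolds number and for any solenoidal forcing.

We begin with the spectra. Let $\mathcal F$ be the Fourier transform from $x_1,\dots,x_n$ to $k_1,\dots,k_n$. *If $u$ is homogeneous and $\|u\|_{2n}<\infty$, then, as distributions on the set where every $k_a\neq0$,*

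$$
\mathcal F\langle p(x_1)\cdots p(x_n)\rangle=\frac{(-2)^n}{(2n)!\,k_1^2\cdots k_n^2}\;
\mathcal F\Big\langle\Big[\sum_{a=1}^{n-1}k_a\cdot\big(u(x_a)-u(x_n)\big)\Big]^{2n}\Big\rangle. \tag{4}
$$

The factors $k_a$ in the bracket are taken outside the transform. The numerical coefficient is $1/6$ for the spectrum and $-1/90$ for the bispectrum.

To prove this, put $\theta_a=k_a\cdot u(x_a)$. By homogeneity each transform contains the factor $\delta(k_1+\dots+k_n)$, so the bracket may be replaced by $\theta_1+\dots+\theta_n$. Expand its power. A monomial that lacks $\theta_a$ is supported at $k_a=0$. A monomial linear in $\theta_a$ contains the divergence of $u(x_a)$ and vanishes. Since the total degree is $2n$, only $\theta_1^2\cdots\theta_n^2$ remains, with coefficient $(2n)!/2^n$. The Poisson equation $k^2\hat p=-k_ik_j\widehat{u_iu_j}$ then gives Eq. (4). The Galilean invariance of $\sum_a\theta_a$ is also used in the theory of ballistic particles in cosmology [11].

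Equation (4) is singular at $k_a=0$, and the structure functions need a separate argument. Let $\varphi$ be a signed measure of total mass zero, supported in the ball $|x|\le r$, and set $X=\int p\,d\varphi$. Examples are $\delta p$ and the second difference $p(r)-2p(0)+p(-r)$. With the heat kernel $G_t(y)=(4\pi t)^{-3/2}e^{-y^2/4t}$, define

$$
\varphi_t=G_t*\varphi,\qquad g_t=\int_t^\infty\varphi_s\,ds=\frac{\operatorname{erf}(|y|/2\sqrt t)}{4\pi|y|}*\varphi. \tag{5}
$$

For a kernel $g$ and a vector $v$, define

$$
Q_m[g;v]=\int\partial_{i_1}\!\cdots\partial_{i_m}g(y)\,\prod_{\alpha=1}^m\big(u_{i_\alpha}(y)-v_{i_\alpha}\big)\,dy,\qquad m=2,3,4. \tag{6}
$$

*Under assumption (3) alone,*

$$
\boxed{\;\langle X^n\rangle=n(n-1)\int_0^\infty\!dt\int\!dx\,\varphi_t(x)\Big\langle\frac16\,Q_2^{\,n-2}Q_4+\frac{n-2}{9}\,Q_2^{\,n-3}Q_3^{\,2}\Big\rangle,\;} \tag{7}
$$

*where $Q_m=Q_m[g_t;u(x)]$ and the second term is absent for $n=2$. With $\ell=\sqrt t$, the contribution of each term to the $t$ integrand is bounded in modulus by*

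$$
\frac{CA^{2n}r^{2nh}}{t}\,\min\Big\{(\ell/r)^{2h},\ (r/\ell)^{n(1-2h)}\Big\}. \tag{8}
$$

Here and below, $C$ depends only on $n$, $h$ and the total variation of $\varphi$.

Each product in Eq. (7) has $n-1$ factors $Q_m$ and total degree $2n$. The right side is therefore a linear functional of the tensor $S$ of moments of order $2n$ of the differences $u(y_a)-u(x)$, $a=1,\dots,n-1$. It involves $n$ points in all. The average in Eq. (7), including the prefactor, is $\langle Q_2Q_4+\frac23Q_3^2\rangle$ for $n=3$ and $\langle 2Q_2^2Q_4+\frac83Q_2Q_3^2\rangle$ for $n=4$.

We first prove the estimates. All kernels used satisfy $\nabla^mg=O(|y|^{-m-2})$, so the integrals (6) converge absolutely for $h<1/2$. For any vector $d$ independent of $y$, integration by parts gives

$$
\int(d\cdot\nabla)^mg\,dy=0,\qquad \int(u-v)\cdot\nabla(d\cdot\nabla)^{m-1}g\,dy=0. \tag{9}
$$

The boundary terms at radius $R$ are $O(R^{1-m+h})$ in the mean and drop out. Thus, when $Q_m[g;v+d]$ is expanded in $d$, the terms of degree 0 and 1 in $u-v$ disappear. In particular $Q_2[g;v]=Q_2[g]$ does not depend on $v$.

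For $\ell\ge r$, the vanishing mass of $\varphi$ gives $|\nabla^mg_t(y)|\le Cr(\ell+|y|)^{-m-2}$. Minkowski's inequality and (3) then yield

$$
\|Q_m[g_t;u(x)]\|_{2n/m}\le CA^m\,r\,\ell^{\,mh+1-m}(1+|x|/\ell)^{mh}. \tag{10}
$$

For $\ell\le r$, write $g_t=g_{r^2}+\int_t^{r^2}\varphi_s\,ds$. For $x'$ in the support of $\varphi$, expand $Q_m[G_s(\cdot-x');u(x)]$ in powers of $u(y)-u(x')$. By (9), only the degrees $j\ge2$ occur. Their norms are at most $CA^ms^{(jh-m)/2}|x-x'|^{(m-j)h}$. Hence, for $s\le r^2$,

$$
\|Q_m[\varphi_s;u(x)]\|_{2n/m}\le CA^ms^{h-m/2}(r+|x|)^{(m-2)h}. \tag{11}
$$

Integrate over $s$, and apply (10) to $g_{r^2}$. For $\ell\le r$ this gives

$$
\begin{aligned}
\|Q_2[g_t]\|_n&\le CA^2r^{2h},\\
\|Q_m[g_t;u(x)]\|_{2n/m}&\le CA^mr^{(m-2)h}\ell^{\,2h+2-m}(1+|x|/r)^{mh},\quad m=3,4.
\end{aligned} \tag{12}
$$

The weights are controlled by $\int|\varphi_t|(1+|x|/\ell)^{6h}dx\le Cr/\ell$ for $\ell\ge r$, and by $\int|\varphi_t|(1+|x|/r)^{6h}dx\le C$ for $\ell\le r$. Hölder's inequality now bounds both terms of Eq. (7) by $CA^{2n}r^n\ell^{2nh-n-2}$ when $\ell\ge r$. When $\ell\le r$, it bounds the first by $CA^{2n}r^{2(n-1)h}\ell^{2h-2}$ and the second by $CA^{2n}r^{2(n-2)h}\ell^{4h-2}$. This proves (8).

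The smoothed pressure $X_t=\int p\,\varphi_t\,dx$ equals $Q_2[g_t]$. Indeed, both have $t$ derivative $-Q_2[\varphi_t]$, and both vanish as $t\to\infty$. By (10) and (11), $X_t$ tends in $L^n$ to $0$ as $t\to\infty$ and to a limit, which is $X$, as $t\to0$. Therefore

$$
\langle X^n\rangle=n\int_0^\infty\big\langle Q_2[g_t]^{\,n-1}\,Q_2[\varphi_t]\big\rangle\,dt. \tag{13}
$$

This expression still involves $n+1$ points. One of them is removed by the following identity, with $g=g_t$, $\psi=\varphi_t$ and $F(s)=s^{n-1}$:

$$
\big\langle F(Q_2[g])\,Q_2[\psi]\big\rangle=\int\psi(x)\,\langle H(x)\rangle\,dx,\qquad
H=\tfrac16F'(Q_2)Q_4+\tfrac19F''(Q_2)Q_3^2, \tag{14}
$$

where $Q_m=Q_m[g;u(x)]$. Equations (13) and (14) together are Eq. (7).

To prove (14), move both kernels to a center $z$, writing $g^z=g(\cdot-z)$ and $\psi^z=\psi(\cdot-z)$. In this argument $\partial_i$ means $\partial/\partial z_i$. Let $v(z)$ be the average of $u$ against a smooth compactly supported weight centered at $z$, so that $\partial_iv_i=0$. Set

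$$
d=u(x)-v(z),\qquad Z=Q_2[g^z],\qquad Y=Q_3[g^z;v(z)],\qquad \Phi=F(Z).
$$

By (9), $\partial_iY=Q_3[\partial_ig^z;v]+3(\partial_iv_j)\partial_jZ$. Expanding in $d$ gives

$$
\begin{aligned}
Q_3[g^z;u(x)]&=Y+3d_i\partial_iZ,\\
Q_4[g^z;u(x)]&=Q_4[g^z;v]+4d_i\big(\partial_iY-3(\partial_iv_j)\partial_jZ\big)+6d_id_j\partial_i\partial_jZ.
\end{aligned}
$$

With the coefficients $1/6$ and $1/9$, these combine into

$$
H=H_0+\tfrac23d_i\,\partial_i\big(F'(Z)Y\big)-2d_i(\partial_iv_j)\partial_j\Phi+d_id_j\,\partial_i\partial_j\Phi, \tag{15}
$$

where $H_0$ does not depend on $x$.

Multiply by $\psi^z(x)$ and integrate over $x$. The term $H_0$ drops out because $\int\psi=0$. The factors $d_i$ and $d_id_j$ become

$$
U_i=\int\psi^zu_i\,dx,\qquad W_{ij}=\int\psi^zu_iu_j\,dx-v_iU_j-v_jU_i.
$$

Incompressibility gives

$$
\partial_iU_i=0,\qquad \partial_i\partial_jW_{ij}=Q_2[\psi^z]-2\partial_j(U_i\partial_iv_j). \tag{16}
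$$

The fields $Z$, $Y$, $U$, $W$ and $\nabla v$ are smooth in $z$ and depend only on velocity differences, so they are jointly homogeneous. Every product that occurs has degree $2n$ in the differences and is integrable by (3). We may thus integrate by parts in $z$ under the average. The three remaining terms of (15) become

$$
0+2\big\langle\Phi\,\partial_j(U_i\partial_iv_j)\big\rangle+\big\langle\Phi\,\partial_i\partial_jW_{ij}\big\rangle=\big\langle\Phi\,Q_2[\psi^z]\big\rangle.
$$

Setting $z=0$ proves (14), and with it Eq. (7).

As a check, take $n=2$ and $X=\delta p$. The $t$ and $x$ integrals can be done, and Eq. (7) becomes

$$
\langle(\delta p)^2\rangle=\frac16\int\big\langle(w\cdot\nabla)^4\big\rangle K(y)\,dy,\qquad K=\frac{|y+r|+|y-r|-2|y|}{8\pi},
$$

where $w=u(y)-u(0)$ is not differentiated. In an isotropic flow we may average over the direction of $r$. Then $4\pi K$ is $r-y+y^2/3r$ for $y<r$ and $r^2/3y$ for $y>r$. The identities

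$$
\langle(w\cdot\nabla)^4\rangle\,y=-8\,\frac{T-3M}{y^3},\qquad \langle(w\cdot\nabla)^4\rangle\,\frac1y=24\,\frac{L+T-6M}{y^5}
$$

produce the two integrals of Eq. (2). The jump $-2/r^2$ in the third derivative of $4\pi K$ at $y=r$ produces $-L/3$.

The bound (8) controls the limit of infinite Reynolds number. *If a sequence of fields satisfies (3) with the same $A$ and $h$, and their tensors $S$ converge pointwise, then $\langle X^n\rangle$ converges to the value of Eq. (7) on the limiting tensor.* This follows from dominated convergence, used first in $x$ and $y_a$ at fixed $t$, and then in $t$ with the majorant (8).

Apply this to the rescaled fields $A^{-1}r^{-h}u(rx)$. If the rescaled tensor $S$ has an inertial range limit $S_*$, then

$$
\frac{\langle(\delta p)^n\rangle}{A^{2n}r^{2nh}}\longrightarrow B_n, \tag{17}
$$

where $B_n$ is Eq. (7) evaluated on $S_*$ at unit separation. This gives the amplitude at every order, with or without intermittency. It can vanish, as it does for parallel shear flows. Any non-universality of $B_n$ must already be present in $S$ at inertial separations.

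By (8), smoothing lengths outside an interval $[\ell_1,\ell_2]$ containing $r$ contribute at most $C[(\ell_1/r)^{2h}+(r/\ell_2)^{n(1-2h)}]$ to the ratio in (17). For $n=2$ and $h=1/3$ both exponents are only $2/3$. This allows the slow approach of the structure function to its asymptote that was noted in Ref. [2].

Any three points can be rotated into a given plane. In isotropic turbulence, the three velocity components on a single plane therefore determine the pressure bispectrum and every third moment $\langle X^3\rangle$. They also determine the pressure skewness, if $p$ is homogeneous and ergodic with a finite third moment. For this, take $\varphi$ to be a unit point mass minus the uniform probability measure on a ball, and let the radius grow.

It remains to show that nothing can be saved. Let $X$ be the first difference of $p$ when $n$ is even. When $n$ is odd, let $X$ be the second difference, because odd moments of $\delta p$ vanish by isotropy.

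*For every $n\ge2$ and $0<h<1/2$ there are two incompressible isotropic fields $u^\pm$, with homogeneous differences, all moments finite and exact self-similarity of exponent $h$, such that:*

*(a) all moments of velocity differences of order less than $2n$ agree, at any number of points;*

*(b) the joint laws of the differences agree on any $n-1$ points, on any line if $n\ge3$, and on any plane if $n\ge4$;*

*(c) the values of $\langle X^n\rangle$ are different.*

The construction combines a Poisson superposition of eddies, as in Ref. [12], with Bernstein's classical parity example of dependent random variables. Take $n$ disjoint balls $\mathcal B_j$ of small radius $\rho$, centered at

$$
z_1=0,\quad z_2=(0,0,D),\quad z_3=(1,0,0),\quad z_4=(0,1,0),\quad z_j=(j-3,0,0)\ \ (j\ge5),
$$

with $D\ge1$. A plane with unit normal $\nu$ that met the first four balls would have $|\nu_1|,|\nu_2|,|\nu_3|\le2\rho$. This is impossible for $\rho<1/4$. It follows that no line meets the first three.

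In $\mathcal B_j$ place the divergence-free eddy

$$
V_j(x)=\chi(|x-z_j|)\,e_j\times(x-z_j),
$$

where $\chi\not\equiv0$ is smooth and supported in $(0,\rho)$. The axes are independent. The axes $e_1,e_2$ are uniform on the unit sphere, and $e_j=\pm z_j/|z_j|$ with equal probabilities for $j\ge3$.

Let $\pi_j$ be the pressure of $V_j$ alone, averaged over $e_j$. For $j=1,2$, with $y=x-z_j$, the mean stress is $\frac13\chi^2(y^2I-y\otimes y)$ and its divergence is $-\frac23\chi^2y$. Hence

$$
\pi_j=-\frac23\int_{|y|}^\infty\chi(s)^2s\,ds,
$$

which is nonpositive and supported in $\mathcal B_j$. For $j\ge3$ we have $\int V_j\otimes V_j=\kappa(I-e_j\otimes e_j)$ with $\kappa>0$. Thus $\pi_j=O(|x|^{-3})$ at infinity, and on $\mathcal B_1$ it equals $-\kappa[1+O(\rho)]/(2\pi|z_j|^3)$. We fix $\rho$ so small that this is negative. Then

$$
J=\int\pi_2\,dx\int\pi_1\pi_3\cdots\pi_n\,dx\neq0,
$$

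and $J$ does not depend on $D$.

Form the cluster $V=\sum_j\xi_jV_j$ with $\xi\in\{0,1\}^n$ independent of the axes. For $u^+$, let $\xi$ be uniform over the strings with $\sum\xi_j\equiv n\pmod 2$. For $u^-$, let it be uniform over the other strings. In both cases any $n-1$ of the $\xi_j$ are independent fair bits. However, $\langle\xi_1\cdots\xi_n\rangle$ is $2^{1-n}$ in the first case and $0$ in the second.

Now superpose independent clusters:

$$
u^\pm(x)=\sum\lambda^h\,O\,V\big(O^{-1}(x-z)/\lambda\big). \tag{18}
$$

The pairs $(z,\lambda)$ are Poisson points of intensity $\lambda^{-4}dz\,d\lambda$, and the matrices $O$ are independent and uniform in $O(3)$. At first restrict $\lambda$ to $[\Lambda^{-1},\Lambda]$.

By Campbell's formula, the cumulants of (18) are the moments of one cluster integrated against the intensity. Odd cumulants vanish. For a difference at separation $r$, those of even order $q$ are bounded by a constant times

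$$
\int_0^\infty\lambda^{qh-1}\min(1,r/\lambda)^q\,d\lambda\propto r^{qh}.
$$

So (3) holds uniformly in $\Lambda$, and the differences converge in every $L^q$ as $\Lambda\to\infty$. The limit is incompressible, isotropic and self-similar, with homogeneous differences.

Each set named in (b) meets at most $n-1$ balls of any cluster, which proves (b). By the symmetry $e_j\to-e_j$, a nonzero moment of one cluster contains each $V_j$ an even number of times. Below order $2n$ it therefore involves at most $n-1$ of the $\xi_j$, which proves (a).

Since all lower cumulants agree, the difference between the moments of order $2n$ of $u^+$ and $u^-$ equals the difference between their cumulants. The quantity $\langle X_t^n\rangle$ is linear in these moments, so its difference is the integrated difference for one cluster. The eddies of a cluster have disjoint supports, so their pressures add. In the $n$th power of this sum, only the term containing every $\xi_j$ distinguishes the two laws. Write $\varphi=\sum_ac_a\delta_{x_a}$ and let $t\to0$. Then

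$$
\langle X^n\rangle_+-\langle X^n\rangle_-=\frac{n!}{2^{n-1}}\int\frac{dz\,d\lambda}{\lambda^4}\,dO\;\lambda^{2nh}\prod_{j=1}^n\sum_ac_a\,\pi_j\!\Big(\frac{O^{-1}(x_a-z)}\lambda\Big). \tag{19}
$$

The integrand vanishes unless one point $x_a$ is mapped into $\mathcal B_1$ and another point $x_b$ into $\mathcal B_2$. This confines $\lambda$ to a compact subset of $(0,\infty)$. Hence (19) is independent of $\Lambda$ for large $\Lambda$, and by the convergence statement preceding (17) it holds for the limiting fields.

Let $y$ and $y'$ be the images of $x_a$ and $x_b$. Then $\lambda=|x_a-x_b|/|y-y'|$, and the measure becomes $dy\,dy'/(4\pi|y-y'|^3)$. For large $D$, the images of all points other than $x_a$ lie at distances of order $D$ from the origin. Each factor with $j\ge3$ is therefore $c_a\pi_j(y)+O(D^{-3})$. It follows that

$$
\langle X^n\rangle_+-\langle X^n\rangle_-=\frac{n!}{2^{n+1}\pi D^{3+2nh}}\Big[J\sum_{a\ne b}c_a^{\,n-1}c_b\,|x_a-x_b|^{2nh}+o(1)\Big] \tag{20}
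$$

as $D\to\infty$. The sum equals $-2r^{2nh}$ for the first difference with $n$ even. It equals $(2^n-4+2^{2nh+1})r^{2nh}$ for the second difference with $n$ odd. Neither is zero, so a large fixed $D$ gives (c).

For $h=1/3$ and $n=2$, the two fields have the same $k^{-5/3}$ energy spectrum and different amplitudes in the $k^{-7/3}$ law. For $h=1/3$ and $n=4$, they have identical velocity statistics on every plane and the same pressure spectrum, but different flatness of $\delta p$. In particular, no formula in terms of ordinary two point structure functions can extend Eq. (2) beyond second order on kinematic grounds.

The fields (18) are not solutions of the Navier–Stokes equations. They exclude relations based on incompressibility, homogeneity, isotropy and scaling, but not relations that would use the dynamics. Equations (4), (7) and (17) do apply to Navier–Stokes turbulence under the stated moment assumptions. Numerical values of the amplitudes $B_n$ require measurements of $S$, and none are reported here.

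---

[1] R. J. Hill and J. M. Wilczak, J. Fluid Mech. **296**, 247 (1995).

[2] T. Gotoh and D. Fukayama, arXiv:nlin/0005012 (2000).

[3] L. Biferale, P. Gualtieri and F. Toschi, arXiv:nlin/0001032 (2000).

[4] Y. Tsuji and T. Ishihara, Phys. Rev. E **68**, 026309 (2003).

[5] H. Xu, N. T. Ouellette, D. Vincenzi and E. Bodenschatz, arXiv:0708.3930 (2007).

[6] D. A. Donzis, K. R. Sreenivasan and P. K. Yeung, Physica D **241**, 164 (2012).

[7] R. J. Hill and O. N. Boratav, Phys. Rev. E **56**, R2363 (1997).

[8] R. J. Hill, arXiv:physics/0102063 (2001).

[9] P. Constantin, arXiv:1309.5789 (2013), which also credits related work of P. Isett and L. Silvestre.

[10] M. Colombo, L. De Rosa and L. Forcella, Nonlinearity **33**, 4818 (2020).

[11] A. N. Taylor and A. J. S. Hamilton, Mon. Not. R. Astron. Soc. **282**, 767 (1996).

[12] F. Flandoli, M. Gubinelli, M. Hairer and M. Romito, arXiv:math-ph/0507044 (2005).
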